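\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stm}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}
\newcommand{\pf}[1]{\par\noindent\textbf{#1.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\title{HIGHER PINCHING THEOREMS FOR HYPERSURFACES WITH CONSTANT MEAN
CURVATURE IN A SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The second pinching theorem concerns the Clifford hypersurfaces, which have
two principal curvatures. We prove a local pinching theorem at the
isoparametric hypersurfaces with two, three or four principal curvatures, for
every value of the mean curvature and all but six pairs of multiplicities. Let
$M^n\subset\Sp^{n+1}$ be a compact embedded hypersurface with constant mean
curvature $H$, whose principal curvatures are close to those of such an
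example. Let $\beta(H)$ be the corresponding isoparametric value of the squared
norm $S$ of the second fundamental form. If $S-\beta(H)$ does not change sign,
then $M$ is isoparametric. In particular, outside seven dimensions, the refined
Chern conjecture holds in a neighborhood of every known example. We also obtain
a third pinching theorem, at $S=2n$, for embedded minimal hypersurfaces whose
cubic trace has small oscillation.
\end{abstract}

\section*{1. Introduction}

Throughout, $M^n$, $n\ge2$, is a compact connected oriented hypersurface of the
unit sphere $\Sp^{n+1}$ with constant mean curvature $H$. We write $h$ for its
shape operator, $\kappa_1\ge\dots\ge\kappa_n$ for the eigenvalues of $h$, and
$S=\tr h^2$, $f_3=\tr h^3$. By the Gauss equation, the scalar curvature is
constant exactly when $S$ is. If all $\kappa_a$ are constant, $M$ is called
isoparametric. The number $g$ of distinct principal curvatures is then $1,2,3,4$
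or $6$, and $S=(g-1)n$ in the minimal case \cite{Mu}. Chern asked whether the
constant values of $S$ on minimal hypersurfaces are discrete. The problem is
now usually posed in the following forms (see \cite{LXXZ}, \cite{XX}).

\stm{Chern Conjecture (refined version)}{If $H=0$ and $S$ is constant, then
$M$ is isoparametric.}

\stm{Chern Conjecture (pinching version)}{If $H=0$ and $n\le S\le2n$, then
$S\equiv n$ or $S\equiv2n$.}

The same questions are asked for $H\ne0$ and at the higher values $(g-1)n$.
Peng and Terng \cite{PT1}, \cite{PT2} obtained the first results on both
conjectures. Chang \cite{C} proved the refined version for $n=3$. For $n\ge4$,
Li, Xu, Xu and Zhao \cite{LXXZ} recently showed that a constant $S>n$ exceeds
$\frac85n$. For nonconstant $S$ there is the second pinching theorem, due in
all dimensions to Ding and Xin \cite{DX} for $H=0$ and to H.~W.~Xu and Z.~Y.~Xu
\cite{XX} for small $H$.

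\stm{Theorem A}{Put $\mu=\frac12\big(n|H|+\sqrt{n^2H^2+4(n-1)}\big)$. There are
$\gamma(n),\delta(n)>0$ such that $M$ is a Clifford hypersurface whenever
$|H|\le\gamma(n)$ and $0\le S-\mu^2-(n-1)\mu^{-2}\le\delta(n)$.}

For $H=0$ one may take $\delta(n)=\frac n{18}$ \cite{LXX}. In dimensions
$n\ge4$, the characterizations of examples with $g\ge3$ generally require $S$
and at least one more curvature function to be constant; see \cite{TY}. The
following results are due to Guan \cite{G} and to He, Xu and Zhao \cite{HXZ},
respectively.

\stm{Theorem B}{Suppose that $H=0$ and that $S$ and $f_3$ are constant.
{\rm(i)} If $n\ge3$ and $n<S\le2n$, then $M$ is isoparametric with $g=3$.
{\rm(ii)} If $n=4$, then $M$ is isoparametric.}

The purpose of this paper is to prove a pinching theorem at the higher levels,
with no constancy assumption other than on $H$, and with no restriction on the
size of $H$. An isoparametric hypersurface with $g\ge2$ has principal curvatures
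$$\lambda_i=\cot\theta_i,\qquad \theta_i=\theta+\frac{(i-1)\pi}g,\qquad
0<\theta<\frac\pi g,$$
with multiplicities $m_i=m_{i+2}$ (indices mod $g$). We choose the normal so
that $m_1\le m_2$. For each $H\in\mathbb R$ the equation
$nH=\sum m_i\cot\theta_i$ has exactly one solution $\theta$, and we set
$$\beta(H)=\sum_im_i\cot^2\theta_i .$$
Thus $\beta(0)=(g-1)n$. For $g=2$, $m_1=1$, $H\ge0$, this is the lower bound
for $S$ in Theorem A. We call the hypersurface \emph{admissible} if
$g\in\{2,3\}$, or if $g=4$ and
$$(m_1,m_2)\notin\{(2,2),\,(3,4),\,(4,5),\,(6,9),\,(7,8),\,(8,15)\}.$$
Since $g=6$ forces $n=6$ or $12$ \cite{A}, every isoparametric hypersurface
with $g\ge2$ is admissible unless $n$ lies in
$\mathcal E=\{6,8,12,14,18,30,46\}$.

\stm{Main Theorem}{Let $M_0\subset\Sp^{n+1}$ be an admissible isoparametric
hypersurface with principal curvatures $\kappa^0_1\ge\dots\ge\kappa^0_n$. There
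is $\epsilon>0$ with the following property. Let $M$ be a compact immersed
hypersurface with constant mean curvature $H$, assumed embedded if $m_1=1$, such
that $|\kappa_a-\kappa_a^0|\le\epsilon$ for all $a$. If $S\ge\beta(H)$
everywhere, or $S\le\beta(H)$ everywhere, then $S\equiv\beta(H)$ and $M$ is
isoparametric.}

A constant $S$ always lies on one side of $\beta(H)$. This gives a local form of
the refined conjecture, for arbitrary mean curvature.

\stm{Corollary 1}{Let $n\notin\mathcal E$ and $\Lambda>0$. There is
$\epsilon(n,\Lambda)>0$ such that a compact embedded hypersurface with constant
$H$ and constant $S\le\Lambda$ is isoparametric, provided that each principal
curvature has oscillation at most $\epsilon(n,\Lambda)$.}

The next statements assume no closeness to a model.

\stm{Corollary 2}{Let $n\ge3$. There is $\delta(n)>0$ such that a compact
embedded minimal hypersurface with $c-\delta(n)\le S\le c$, or with
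$c\le S\le c+\delta(n)$, is isoparametric in each of the following cases:\\
{\rm(i)} $c=2n$ and $\max f_3-\min f_3\le\delta(n)$;\\
{\rm(ii)} $n=4$, $c=12$ and $\max f_3-\min f_3\le\delta(n)$;\\
{\rm(iii)} $n\notin\mathcal E$, $c\in\{2n,3n\}$, and the refined conjecture is
true for embedded hypersurfaces with $S\equiv c$.}

Part (iii) reduces the embedded pinching problems at $2n$ and $3n$ to the case
of constant $S$. We do not settle either conjecture: the Main Theorem is local,
and our constants come from compactness and are not explicit.

The Main Theorem is not a consequence of nondegeneracy of the Jacobi operator.
In every isoparametric family the index tends to infinity as $|H|\to\infty$, so
there are Jacobi fields not induced by rotations for infinitely many $H$. We
show instead that each such field changes $S$ to first order. The proof combines
the Laplacians of the curvature spheres with their antipodal maps.

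The spectral analysis of cubic and quartic isoparametric hypersurfaces by
polynomial filtrations goes back to Solomon \cite{So1}, \cite{So2}. The product
coordinates of Section 3, with separation of polynomial degrees, are also used
in \cite{HS} to study Gauss images. A local argument with Jacobi fields at the
minimal Clifford hypersurfaces appears in \cite{LZ}.

\section*{2. Preliminaries}

We use the structure theory of M\"unzner \cite{Mu}; see also \cite{CR}. A
connected hypersurface with constant principal curvatures is contained in a
compact embedded one. Let $M_0$ be compact isoparametric with $g\ge2$, position
vector $x$, unit normal $\nu$ and curvature distributions $E_1,\dots,E_g$. Put
$$x_t=\cos t\,x+\sin t\,\nu,\qquad \nu_t=-\sin t\,x+\cos t\,\nu .$$
On $E_j$, the map $dx_t$ is multiplication by $\sin(\theta_j-t)/\sin\theta_j$.
The image of $x_{\theta_i}$ is a focal submanifold $N_i$, which is minimal and
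has codimension $m_i+1$. The map $(x_{\theta_i},\nu_{\theta_i})$ identifies
$M_0$ with the unit normal bundle of $N_i$, and it preserves the measure up to a
constant factor. The fibres are the leaves of $E_i$. They are round spheres of
radius $\sin\theta_i$, totally geodesic in $M_0$.

Let $\Delta_i$ be the Laplacian along these leaves, rescaled to unit radius, and
set
$$D_i=\Delta_i+m_i .$$
These operators are symmetric for the $L^2$ product $(\cdot,\cdot)$. Let $s_i$
be the pull-back by the antipodal map $\sigma_i$ of the leaves of $E_i$. On
functions which are spherical harmonics of degree $k$ along these leaves,
\begin{equation}\label{spec}
D_i=-(k-1)(k+m_i),\qquad s_i=(-1)^k .
\end{equation}
In particular $D_i\le0$ on $s_i$-odd functions, and every eigenfunction of $D_i$
is $s_i$-even or $s_i$-odd. We have $x_t\circ\sigma_i=x_{2\theta_i-t}$ and
$\nu_t\circ\sigma_i=-\nu_{2\theta_i-t}$. So $\sigma_i$ maps the rescaled leaves
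of $E_j$ isometrically onto those of $E_{2i-j}$, and
\begin{equation}\label{weyl}
s_iD_js_i=D_{2i-j},\qquad s_is_js_i=s_{2i-j}.
\end{equation}

In the unit normal bundle of $N_i$, the distributions $E_j$, $j\ne i$, are
horizontal for the normal connection, because $d\nu_{\theta_i}$ maps them into
$TN_i$. The horizontal Laplacian is therefore
$\sum_{j\neq i}\Delta_j/\sin^2(\theta_j-\theta_i)$. Parallel transport acts on
the fibres by isometries, so this operator commutes with the vertical Laplacian
\cite{BB}. Hence
\begin{equation}\label{comm}
\Big[D_i,\ \sum_{j\ne i}\frac{D_j}{\sin^2(\theta_j-\theta_i)}\Big]=0 .
\end{equation}

A normal variation $u\nu$ changes $h$ to first order by $\nabla^2u+u(h^2+I)$.
Thus the first variations of $nH$ and $\frac12S$ are
\begin{equation}\label{JL}
Ju=\sum_j(1+\lambda_j^2)D_ju=\Delta u+(n+S)u,\qquad
Lu=\sum_j\lambda_j(1+\lambda_j^2)D_ju .
\end{equation}
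We call a real function $u$ a \emph{solution} if $Ju=Lu=0$, that is, if
\begin{equation}\label{sol}
\sum_j\frac{e^{\sqrt{-1}\,\theta_j}}{\sin^3\theta_j}\,D_ju=0 .
\end{equation}
Since $J$ is elliptic, the solutions are smooth and form a finite-dimensional
space. It contains the space of infinitesimal rotations
$$\mathcal K=\{\langle Bx,\nu\rangle:\ B\in\mathfrak{so}(n+2)\}.$$
Note that $\langle Bx_t,\nu_t\rangle$ does not depend on $t$.

\section*{3. Proof of Main Theorem}

The main step is the following infinitesimal statement, which is proved in
Lemmas 1--6.

\stm{Proposition}{On an admissible isoparametric hypersurface, every solution
belongs to $\mathcal K$.}

\stm{Lemma 1}{The Proposition holds for $g=2$ and $g=3$.}

\pf{Proof} For $g=2$, (\ref{sol}) gives $D_1u=D_2u=0$. So $u$ is bilinear on
the product of the two spheres, which means that $u\in\mathcal K$.

Let $g=3$ and $m=m_i$. By (\ref{comm}), $D=D_1+D_2+D_3$ commutes with every
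$D_j$, so we may assume that the solution $u$ is an eigenfunction of $D$. By
(\ref{sol}), $D_ju=(-1)^{j-1}\sin^3\theta_j\cdot\varphi$ for some function
$\varphi$. Summing gives $Du=-\frac34\sin3\theta\cdot\varphi$. Hence $\varphi$
is a multiple of $u$, and $u$ is an eigenfunction of every $D_j$. Then
$s_ju=\pm u$, and the three eigenvalues agree by (\ref{weyl}). Since $Ju=0$,
they vanish.

Write points of $\mathbb R^{n+2}$ off the focal cones as $y=r\,x_{\theta-s}$,
$0<s<\frac\pi3$. The Cartan polynomial $F=r^3\cos3s$ is a harmonic cubic with
$|\nabla F|^2=9r^4$. Put $G=r^3\sin3s\cdot u(x)$. Then
$\langle\nabla F,\nabla G\rangle=0$. The Laplacian of $\Sp^{n+1}$ is
$$\partial_s^2+3m\cot3s\,\partial_s+\sum_j\frac{\Delta_j}{\sin^2(s+(j-1)\pi/3)},$$
and the last term acts on $u$ as $-9m/\sin^23s$. So on the sphere $G$ satisfies
the eigenvalue equation with eigenvalue $3(n+3)$. It is bounded and the focal
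sets have codimension at least two. Hence $G$ is a harmonic cubic.

Let $T$ and $T'$ be the trace-free symmetric tensors of $F$ and $G$.
Polarization gives, with summation over repeated indices,
\begin{align}
T_{abi}T_{cdi}+T_{aci}T_{bdi}+T_{adi}T_{bci}
&=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc},\label{eik}\\
T_{abi}T'_{cdi}+T_{aci}T'_{bdi}+T_{adi}T'_{bci}
&=-T'_{abi}T_{cdi}-T'_{aci}T_{bdi}-T'_{adi}T_{bci}.\label{lin}
\end{align}
Elements of $\mathcal K$ correspond to the cubics $\langle\nabla F,By\rangle$.
After subtracting one of them we may assume that $T'$ is orthogonal to all their
tensors. This says that $A_{ab}=T_{aij}T'_{bij}$ is symmetric. The trace of
(\ref{lin}) says that $A$ is skew, so $A=0$. Tracing (\ref{eik}), and
contracting it with $T'$, we obtain
$$T_{abe}T_{abi}=\tfrac{n+4}2\,\delta_{ei},\qquad T_{abe}T_{aci}T'_{bdi}=T'_{cde}.$$
Contracting (\ref{lin}) with $T_{abe}$ now gives $(\frac{n+4}2+4)T'=0$.
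Therefore $u\in\mathcal K$. \eop

From now on let $g=4$. Set
$$Z=D_1+D_3+2D_2+2D_4,\qquad Z'=D_2+D_4+2D_1+2D_3 .$$
Both operators are elliptic and self-adjoint, and they commute with all $s_j$.
By (\ref{comm}), $Z$ commutes with $D_1,D_3$, and $Z'$ commutes with $D_2,D_4$.
The same holds for their eigenprojections. Also $s_1s_3=s_2s_4$ is the pull-back
by $x\mapsto-x$, which commutes with all $D_j$.

Put $\tau=\tan\theta$ and $\rho=\tan(\frac\pi4-\theta)$, both in $(0,1)$.
Equation (\ref{sol}) reads
$$D_2u=-\tfrac{(1+\tau)^3}4\big(\tau^{-3}D_1u+D_3u\big),\qquad
D_4u=\tfrac{(1-\tau)^3}4\big(\tau^{-3}D_1u-D_3u\big).$$
In particular $D_1u$ and $D_3u$ are linear combinations of $D_2u$ and $D_4u$.
Adding and subtracting, we get
\begin{align}
(Z+3\tau^{-2}D_1+3\tau^2D_3)u&=0,\label{E1}\\
2(D_4-D_2)u&=(aD_1+bD_3)u,\label{E3}
\end{align}
where $a=\tau^{-3}+3\tau^{-1}>b=\tau^3+3\tau>0$. Reversing the normal replaces
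$D_j$ by $D_{5-j}$ and $\tau$ by $\rho$. Thus also
\begin{equation}\label{E2}
(Z'+3\rho^{-2}D_4+3\rho^2D_2)u=0 .
\end{equation}
The operator in (\ref{E1}) commutes with $s_1$, and the one in (\ref{E2})
commutes with $s_2$. So these equations hold for the respective even and odd
parts of $u$ separately.

\stm{Lemma 2}{Let $u$ be a solution with $D_2u=D_4u$ or $D_1u=D_3u$. Then
$D_ju=0$ for all $j$. The same conclusion holds if $s_1u=\pm u$ or $s_2u=\pm u$.}

\pf{Proof} The argument does not use $m_1\le m_2$, so by symmetry it suffices to
treat $D_2u=D_4u$ and $s_1u=\pm u$. In the second case the two sides of
(\ref{E3}) have opposite $s_1$-parity, and we are in the first case.

Now $(aD_1+bD_3)u=0$. Together with (\ref{E1}) this gives
$$D_1u=-\frac{b\tau}{6(1-\tau^2)}Zu,\qquad D_3u=\frac{a\tau}{6(1-\tau^2)}Zu .$$
Suppose $u$ has a nonzero component $u_z$ in an eigenspace of $Z$ with eigenvalue
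$z\ne0$. Then $u_z$ is an eigenfunction of $D_1$ and $D_3$, with eigenvalues
$e_1,e_3$ of opposite signs and $|e_1|<|e_3|$. By (\ref{spec}), the only positive
eigenvalue is $m_1$, and the negative ones have larger modulus. So $e_1=m_1$,
which determines $z$. Therefore $u=u_0+u_z$, where $u_0\in\ker Z$ is $s_1$-odd
and $u_z$ is $s_1$-even.

Since $D_2-D_4$ anticommutes with $s_1$ and kills $u$, it kills $u_z$. Hence
$4D_2u_z=(z-e_1-e_3)u_z$, and so $s_2u_z=\pm u_z$. By (\ref{weyl}) this forces
$e_1=e_3$, a contradiction. Thus $Zu=0$, and all $D_ju$ vanish. \eop

\stm{Lemma 3}{Assume $m_2\ge2m_1-1$. If $u$ is a solution with $u(-x)=u(x)$,
then $D_ju=0$ for all $j$.}

\pf{Proof} We work among functions invariant under $x\mapsto-x$. There
$s_1=s_3$, $s_2=s_4$, and these two involutions commute. Write $u=u_++u_-$ with
$s_2u_\pm=\pm u_\pm$.

Let $w\neq0$ be a component of $u_-$ in an eigenspace of $Z'$, with eigenvalue
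$z$. It satisfies (\ref{E2}), and $D_2,D_4\le0$ on $s_2$-odd functions. So
$z\ge0$. Suppose that $w$ has a nonzero component $w'$ of degree at least $3$
along $E_2$ or $E_4$. Then $Z'w'=zw'$, whereas (\ref{spec}) gives
$$(Z'w',w')\le(4m_1-2m_2-6)\|w'\|^2<0 .$$
This contradiction shows that $D_2u_-=D_4u_-=0$.

It follows that $D_2u$ and $D_4u$, and hence all $D_ju$, are $s_2$-even. Taking
odd parts, we find
$$(D_1+D_3)u_-=0,\qquad(D_1-D_3)u_+=0,\qquad Zu_-=0 .$$
Let $v$ be the projection of $u_+$ to $\ker Z$, so that $(D_1-D_3)v=0$. Put
$c_\pm=\tau^{-2}\pm\tau^2>0$. Projecting (\ref{E1}) to $\ker Z$ gives
$$0=c_+(D_1+D_3)v+c_-(D_1-D_3)u_-=2D_1(c_+v+c_-u_-).$$
So $c_+v+c_-u_-$ is $s_1$-odd, and therefore so is its $s_2$-odd part $c_-u_-$.
Both $D_1$ and $D_3$ are nonpositive on $s_1$-odd functions. Since their sum
kills $u_-$, each of them does. Hence $(D_1-D_3)u=0$, and Lemma 2 applies. \eop

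Assume now that $M_0$ is admissible, and write $m=m_1$. By Stolz \cite{St}, the
unordered pair of multiplicities is $\{2,2\}$, $\{4,5\}$ or $\{k,l-k-1\}$, where
$l$ is a multiple of $\delta_k$. Here $\delta_k=1,2,4,4,8,8,8,8$ for
$k=1,\dots,8$, and $\delta_{k+8}=16\delta_k$. Inspection of this list shows that
admissible pairs satisfy
\begin{equation}\label{adm}
m_2\ge2m-1,\qquad 6m_2+12>13m .
\end{equation}
By Cecil, Chi and Jensen \cite{CCJ}, the first inequality implies that $M_0$ is
one of the Clifford examples of \cite{FKM}. The Clifford families with
multiplicities $(2,1),(5,2),(6,1)$ are congruent to those with the order reversed
\cite{FKM}. So there are symmetric matrices $P_0,\dots,P_m$ on $\mathbb R^{2l}$,
$l=m+m_2+1$, with $P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}I$, such
that
$$N:=N_1=\{p\in\Sp^{2l-1}:\ \langle P_\alpha p,p\rangle=0\ \text{for all }\alpha\}.$$
The vectors $P_\alpha p$ form an orthonormal normal frame of $N$. Let
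$\Sigma\cong\Sp^m$ be the unit sphere in the span of the $P_\alpha$. Every
$P\in\Sigma$ maps $N$ to itself.

We identify $M_0$ with $\Sigma\times N$ by $x_{\theta}=p$, $\nu_\theta=Pp$. The
measure becomes a multiple of the product measure. Put $y_\pm=(p\pm Pp)/\sqrt2$,
and let $Q$ run over an orthonormal basis of $T_P\Sigma$. The four focal maps
are $p,\ y_+,\ Pp,\ -y_-$, so the leaves through $(P,p)$ are as follows.
\begin{itemize}
\item The leaves of $E_1$ and $E_3$ are $\{(P',p)\}$ and $\{(P',P'Pp)\}$, where
$P'\in\Sigma$. Their rescaled orthonormal frames are $(Q,0)$ and $(Q,QPp)$.
\item Along $E_2$, $P$ and $y_+$ are fixed, and $y_-$ runs over the unit sphere
of $\{y:Py=-y,\ y\perp Qy_+\text{ for all }Q\}$. Along $E_4$ the roles of $y_+$
and $y_-$ are exchanged.
\end{itemize}
In particular $\sigma_1(P,p)=(-P,p)$ and $\sigma_2(P,p)=(P,Pp)$.

Let $\mathcal F_d$ be the space of polynomials in $p$ of degree at most $d$, with
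coefficients smooth in $P$, viewed as functions on $M_0$. Let $\mathcal H_d$ be
the orthogonal complement of $\mathcal F_{d-1}$ in $\mathcal F_d$. Its elements
have parity $(-1)^d$ under $x\mapsto-x$.

The operators $D_1$ and $D_3=s_2D_1s_2$ preserve $\mathcal F_d$. If $f$ is
homogeneous of degree $k$ in $y_-$, then
$$\Delta_2f=\Delta_{y_-}f-\sum_Q\partial^2_{y_-}f(Qy_+,Qy_+)-k(k+m_2-1)f .$$
So $D_2$, and likewise $D_4$, also preserves $\mathcal F_d$. Being symmetric, all
$D_j$ commute with the projections to the spaces $\mathcal H_d$. Thus the
components of a solution are solutions.

\stm{Lemma 4}{Let $f\in\mathcal H_d$ with $\|f\|=1$. Put $c_j=-(\Delta_jf,f)$ and
$v=\int\sum_Q|df(0,QPp)|^2$. Then
\begin{gather}
v\le(\sqrt{c_1}+\sqrt{c_3})^2,\qquad v\le d(d+2m-2),\label{vb}\\
2(c_2+c_4)+v\ge d(d+2m_2-2)+\eta_d,\label{low}
\end{gather}
where $\eta_d=m+1$ for odd $d$ and $\eta_d=0$ for even $d$.}

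\pf{Proof} The first inequality follows from $(0,QPp)=(Q,QPp)-(Q,0)$.

For the second, fix $P$. The matrices $\frac12P_\alpha P_\beta$, $\alpha<\beta$,
are the standard generators of an isometric action of $\mathrm{Spin}(m+1)$ on
$N$. The quadratic form defining $v$ belongs to four times the difference of the
Casimir operators of $\mathfrak{so}(m+1)$ and of the stabilizer
$\mathfrak{so}(m)$ of $P$. For highest weights $(k_i)$ and $(k'_i)$ of these
algebras, the difference equals
$$\sum_ik_i(k_i+m+1-2i)-\sum_ik'_i(k'_i+m-2i).$$
The branching rule gives $|k_{i+1}|\le k_i'$, so this is at most
$|k_1|(|k_1|+m-1)$. On polynomials of degree at most $d$ we have
$|k_1|\le\frac d2$. This proves (\ref{vb}).

The left side of (\ref{low}) is $-(\Delta_Nf,f)$, where $\Delta_N$ acts with $P$
fixed. Let $X_\alpha$ denote differentiation along the linear vector field
$P_\alpha p$. Since $N$ is minimal, a homogeneous polynomial $\phi$ of degree $d$
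satisfies, on $N$,
$$-\Delta_N\phi=d(d+2m_2-2)\phi+\sum_\alpha X_\alpha^2\phi-\Delta_{\mathbb R^{2l}}\phi .$$
The last term has lower degree. On homogeneous polynomials of degree $d$, with
the usual inner product of symmetric tensors, each $X_\alpha$ is symmetric and
has integer eigenvalues congruent to $d$ mod $2$. So $\sum X_\alpha^2\ge\eta_d$.
The eigenvalues of $-\Delta_N$ on $\mathcal H_d\cong\mathcal F_d/\mathcal F_{d-1}$
are among those of $d(d+2m_2-2)+\sum X_\alpha^2$, and (\ref{low}) follows. \eop

\stm{Lemma 5}{If $u$ is a solution with $u(-x)=-u(x)$, then $D_ju=0$ for all $j$.}

\pf{Proof} We may assume that $u\in\mathcal H_d$ with $d$ odd.

Let $d=1$. Every element of $\mathcal H_1$ is a sum $w_++w_-$ with $w_\pm$ linear
in $y_\pm$. We have
$$s_2w_\pm=\pm w_\pm,\qquad D_2w_+=m_2w_+,\qquad D_4w_-=m_2w_-,\qquad D_2w_-=D_4w_+=0 .$$
So on $\mathcal H_1$ the operator $Z'=2Z-3m_2$ commutes with all $D_j$, and we may
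assume $Z'u=zu$. For $u=w_++w_-$, equation (\ref{E2}) becomes
$$(z+3\rho^2m_2)w_+=0,\qquad(z+3\rho^{-2}m_2)w_-=0 .$$
Since $\rho<1$, one of $w_\pm$ vanishes, and Lemma 2 applies.

Let $d\ge3$. By Lemma 2 it suffices to show that the $s_1$-odd part $f$ of $u$
vanishes. Otherwise normalize $\|f\|=1$, and put $q=1+3\tau^2\in(1,4)$. Pairing
(\ref{E1}) with $f$ gives
$$2(c_2+c_4)+(1+3\tau^{-2})(c_1-m)+q(c_3-m)=4m_2 .$$
Here $c_1\ge m$, so the second term is at least $\frac43(c_1-m)$. By
(\ref{vb}) and the Cauchy--Schwarz inequality,
$\frac43c_1+qc_3\ge\frac{4q}{4+3q}v$. Hence (\ref{low}) yields
\begin{align}
d(d+2m_2-2)+m+1-4m_2&\le\frac{4-q}{4+3q}\,v+\Big(\frac43+q\Big)m\nonumber\\
&\le\max\Big\{\frac37\,d(d+2m-2)+\frac{7m}3,\ \frac{16m}3\Big\},\label{fin}
\end{align}
where the last step uses convexity in $q$ and (\ref{vb}). The left side minus
either entry of the maximum is increasing in $d$. At $d=3$ the two differences are
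$$2m_2+\frac{19}7-\frac{82}{21}m\qquad\text{and}\qquad2m_2+4-\frac{13}3m .$$
Both are positive by (\ref{adm}). This contradicts (\ref{fin}). \eop

\stm{Lemma 6}{The Proposition holds for $g=4$.}

\pf{Proof} By Lemmas 3 and 5, a solution $u$ satisfies $D_ju=0$ for all $j$. So
$s_ju=-u$ and $u(-x)=u(x)$. A normalized component of $u$ in $\mathcal H_d$ has
$c_j=m_j$, and Lemma 4 gives $d(d+2m_2-2)\le4m_2+4m$. This excludes $d\ge4$. Thus
$u$ is a quadratic form in $p$. Since $D_1u=0$, we can write
$u=\langle R_Pp,p\rangle$ with $R_P$ symmetric and linear in $P$.

Let $\mathcal I$ be the space of symmetric matrices whose quadratic forms vanish
on $N$. We may choose $R_P\perp\mathcal I$. Both $\mathcal I$ and its orthogonal
complement are invariant under conjugation by $P\in\Sigma$. The relation
$s_2u=-u$ says that $R_P+PR_PP\in\mathcal I$. Therefore $R_PP+PR_P=0$.

So the matrices $P_\alpha+tR_{P_\alpha}$ satisfy the Clifford relations modulo
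$t^2$. They define a representation $\gamma+t\gamma'$, modulo $t^2$, of the finite
group generated by the Clifford generators. Let $B$ be the average of
$\gamma'\gamma^{-1}$ over this group. The product rule gives
$\gamma'=B\gamma-\gamma B$, and so $R_P=BP-PB$. Since $R_P$ is symmetric, we may
replace $B$ by its skew part. Then
$u=-2\langle Bp,Pp\rangle=-2\langle Bx,\nu\rangle\in\mathcal K$. \eop

\pf{Proof of Main Theorem} Suppose that there are nonisoparametric hypersurfaces
$M_k$, with mean curvatures $H_k$, which satisfy the hypotheses with
$\epsilon_k\to0$.

(i) \emph{The $M_k$ are graphs.} Their second fundamental forms are bounded, and
elliptic estimates bound all derivatives. So a subsequence converges smoothly, in
the pointed sense, to a complete immersed hypersurface $M'$ with principal
curvatures $\kappa_a^0$. This limit covers a compact admissible isoparametric
hypersurface, which we again call $M_0$. We claim that the covering has one sheet.

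If $m_1\ge2$, both focal sets have codimension at least three. Their complement is
then simply connected, and so is $M_0$.

Let $m_1=1$. Then $M_0$ is homogeneous (see \cite{CR}), so its fundamental group
is virtually abelian and its universal cover $\widetilde M$ has polynomial volume
growth. If there were two sheets, we would have two covering maps
$\widetilde M\to M'$ over $M_0$ which differ at every point. Over any fixed ball
of $\widetilde M$ and for large $k$, they represent two pieces of $M_k$ as small
normal graphs with the same mean curvature. Since $M_k$ is embedded, the
difference of the two graph functions has no zero. By the Harnack inequality, the
normalized differences subconverge to a positive solution of
$\Delta\varphi+(n+S)\varphi=0$ on $\widetilde M$. The spectrum of $-\Delta$ on
$\widetilde M$ is then bounded below by $n+S>0$, which contradicts polynomial
growth.

Thus $M'=M_0$ is compact, and for large $k$ the whole of $M_k$ is a normal graph
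over $M_0$.

(ii) \emph{Linearization.} Let $M_0^k$ be the hypersurface parallel to $M_0$ with
mean curvature $H_k$. On it $S=\beta(H_k)$. We identify it with $M_0$, and denote
its operators (\ref{JL}) by $J_k$ and $L_k$. Rotations change the graph function
to first order by arbitrary elements of $\mathcal K$. By the implicit function
theorem, after a small rotation $M_k$ is the normal graph over $M_0^k$ of a
function $u_k\perp\mathcal K$, with $0<r_k:=\|u_k\|_{C^{2,1/2}}\to0$. Expanding
the curvatures of the graph, we get in $C^{0,1/2}$
$$J_ku_k=O(r_k^2),\qquad S_{M_k}-\beta(H_k)=2L_ku_k+O(r_k^2).$$
The Schauder estimate gives $r_k\le C\|u_k\|_{C^0}$ for large $k$. So a
subsequence of $u_k/r_k$ converges in $C^2$ to a function $u\ne0$. It satisfies
$u\perp\mathcal K$ and $Ju=0$, and $Lu$ does not change sign.

Integrating $Ju=0$ gives $\int u=0$. Then $\int D_ju=0$ for all $j$, and
$\int Lu=0$. Hence $Lu=0$. By the Proposition $u\in\mathcal K$, a contradiction.
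\eop

\pf{Proof of Corollary 1} Take counterexamples whose oscillations tend to zero.
As in (i), their principal curvatures subconverge uniformly to those of an
isoparametric hypersurface. If $g\ge2$, it is admissible, and the Main Theorem
gives a contradiction. If $g=1$, then $S-nH^2\to0$ with $H$ bounded. By the first
gap theorem \cite{AC}, \cite{X}, a compact hypersurface with constant $H$ is
totally umbilical when $S-nH^2$ is less than a certain positive continuous
function of $H$. This is again a contradiction. \eop

\pf{Proof of Corollary 2} A compact embedded minimal hypersurface with
$|\kappa_a|\le\Lambda$ has an embedded tubular neighborhood of radius
$\arctan\Lambda^{-1}$ \cite{DSS}. So a sequence of counterexamples with
$\delta\to0$ has bounded volume, and it subconverges smoothly to a compact
embedded minimal hypersurface with $S\equiv c$. In cases (i) and (ii) the limit
has constant $f_3$. By Theorem B it is isoparametric, with $g=3$, or with $g=4$
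and $m_1=m_2=1$, respectively. In case (iii) it is isoparametric by assumption.
In all cases it is admissible and $c=\beta(0)$. This contradicts the Main
Theorem. \eop

Two questions are left open by this argument.

\stm{Open Problem A}{Does the Main Theorem hold for $g=6$ and for the six excluded
pairs with $g=4$? Does it hold for immersed hypersurfaces when $m_1=1$?}

\stm{Open Problem B}{Can the condition on $f_3$ be removed from Corollary 2 for
$n\geq4$?}

\end{document}
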